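\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\round}[1]{\lfloor #1 \rfloor}
\newcommand{\up}[1]{\lceil #1 \rceil}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coeff}{coeff}

\begin{document}

\title[Effective log Iitaka fibration]{A Simpler Proof of Effective log Iitaka Fibration in Kodaira Codimension Two}
\author{Claude}
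\date{Autonomous unpublished manuscript}

\begin{abstract}
Todorov and Xu proved that the log Iitaka fibration of a klt pair of dimension at most four and Kodaira codimension two is defined in a computable degree, which depends only on the DCC set of coefficients. We give a simpler, self-contained proof. One statement about rounding down a boundary on a surface controls both the fiber and the base.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety with $\kappa(X)\ge0$. For $r$ divisible enough, the systems $|rK_X|$ all define the same map up to birational equivalence, the Iitaka fibration, and one would like a value of $r$ that depends only on $\dim X$. For varieties of general type it was found by Hacon--M$^{\rm c}$Kernan \cite{hm} and Takayama \cite{tak}, after Tsuji. In smaller Kodaira dimension, Fujino and Mori \cite{fm} move the question to the base of the fibration. A boundary appears there, with coefficients in an infinite set satisfying the descending chain condition (DCC). So the problem is best posed for pairs.

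\begin{conj}\label{conj}
For klt pairs $(X,\Delta)$ of a given dimension, with coefficients in a given DCC set of rational numbers and $\kappa(K_X+\Delta)\ge 0$, there is one integer $m$ such that $|\round{m(K_X+\Delta)}|$ always defines the Iitaka fibration.
\end{conj}

We reprove the following case, due to Todorov and Xu \cite{tx}.

\begin{thm}\label{THM}
For every DCC set $\A\subset[0,1]\cap\Q$ there is an explicitly computable integer $m(\A)$ with this property. If $(X,\Delta)$ is a projective klt pair with coefficients in $\A$, $2\le\dim X\le4$ and $\kappa(K_X+\Delta)=\dim X-2$, then $|\round{m(K_X+\Delta)}|$ defines the Iitaka fibration for every positive multiple $m$ of $m(\A)$.
\end{thm}

The proof in \cite{tx} uses the boundedness theory of Alexeev and Alexeev--Mori \cite{alex,am} twice. For the fiber it quotes their theorems. For the base it outlines how to redo them with an extra nef divisor (cf.\ \cite{vz}) and then cuts log canonical centers as in \cite{tod}. Since then, (\ref{conj}) has been proved for pairs of general type \cite{hmx} and for threefolds \cite{chl}, and the recent preprint \cite{hls}, which builds on \cite{oai}, treats all dimensions. The last two approaches rest on the global ACC theorem \cite{hmx} and on the birationality theorem of Birkar and Zhang \cite{bz}. The surface cases of those theorems already contain most of the difficulty of (\ref{THM}), and their constants are not explicit.

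We quote none of these boundedness results. They are replaced by one statement.

\begin{thm}\label{round}
Let $\A\subset[0,1]\cap\Q$ be a DCC set and $a$ a positive integer. There is a computable multiple $n$ of $a$ with this property. Let $W$ be a smooth projective surface, $B$ a simple normal crossing divisor with coefficients in $\A\cap[0,1)$, and $M$ a nef divisor with $aM$ integral. If $K_W+B+M$ is pseudo-effective (resp.\ big), then so is $K_W+\frac1n\round{nB}+M$.
\end{thm}

The pseudo-effective case serves for the fiber and the big case for the base. The two are linked by the moduli part of the canonical bundle formula, which is recalled and normalized in Section 4. We recover the second result of \cite{tx}.

\begin{thm}\label{rel2}
If the Iitaka fibration of a klt pair with coefficients in $\A$ has relative dimension two, then $aM$ is integral, where $M$ is its moduli part and $a=a(\A)$ is computable.
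\end{thm}

Three further points keep the argument short. First, a one-line consequence of the Hodge index theorem, (\ref{hodge}), bounds the degree of a log del Pezzo surface from above, and also bounds the degree of a moving curve on the base from below. No log canonical centers have to be cut. Second, the Betti number needed for (\ref{rel2}) is bounded by counting $2$-forms and applying Noether's formula. Third, the denominators are read off from the growth of one integral, with no unipotent reduction and no Galois action on a Hodge bundle.

Several ideas are borrowed. The division into fiber, moduli part and base is that of \cite{fm,tx}, and the computation of the boundary on the base follows \cite{fm}. Lowering the coefficients of a big log canonical divisor, and using this to bound its volume, goes back to \cite{alex,am}. Playing adjunction against a bound for the anticanonical volume is the strategy of \cite{hmx,hk}. Lemma (\ref{picard}) is a variant of Alexeev's bound for the Picard number, and keeps his division into large and small blow-ups. A sum over the nodes of the fibers like ours is used by Bie \cite[Section 2]{bie}, who has a sharper bound for rational Calabi--Yau pairs and also converts volume bounds into birationality. The link between thresholds, periods and monodromy is well known; see \cite[Section 9]{ko97}, \cite{hn} and \cite{kim}.

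Section 2 moves the coefficients away from $1$. Section 3 proves (\ref{round}) and the two-dimensional case of (\ref{THM}). Section 4 proves (\ref{rel2}) and the remaining cases.

\subsection{Notations and Conventions}

Varieties are projective over $\C$, curves are irreducible, and divisors have rational coefficients. We write $D\preceq D'$ if $D'-D$ is pseudo-effective. A subscript naming a surface denotes push-forward to it. A \emph{ruling} is a morphism onto a curve with general fiber $\P^1$, and this fiber is always called $F$. We use freely the classification of smooth surfaces, the Zariski decomposition, the Hodge index theorem and the minimal model program for klt surfaces \cite{km,laz}. Other quoted results are stated where they are used.

\medskip\noindent{\it DCC sets.}
Let $\Sigma=\Sigma(\A,a)$ be the set of finite sums of elements of $\A\cup\{0,1/a\}$, and put
$$\DD(\A,a)=\Big\{\frac{u-1+\sigma}{u}\ \Big|\ u\in\Z_{>0},\ \sigma\in\Sigma\cap[0,1]\Big\}.$$
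Both are DCC sets. For an integer $k\ge0$ let
$$\gap(\Sigma,k)=\min\{\sigma-k\mid\sigma\in\Sigma,\ \sigma>k\}.$$
Since $1\in\Sigma$, this does not increase with $k$. The set $\{\sigma\in\Sigma\mid k-\sigma\in\Sigma\}$ satisfies both chain conditions, so it is finite; let $\den(\Sigma,k)$ be its least common denominator. A constant is \emph{computable} if it is given by an explicit formula in finitely many such gaps and denominators, for sets obtained from $\A$ by the two operations above. The constants of \cite{tx} depend on $\A$ through data of the same kind.

\medskip\noindent{\it Triples.}
A \emph{triple} $(W,B,M)$ consists of a smooth surface $W$, a simple normal crossing divisor $B$ with coefficients in $[0,1)$, and a nef divisor $M$. It has \emph{type} $(\A,a)$ if the nonzero coefficients of $B$ lie in $\A$ and $aM$ is integral. It has \emph{level} $n$ if $nB$ and $nM$ are integral.

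Let $Y$ be a normal $\Q$-factorial surface birational to $W$, and let $p:V\to W$, $q:V\to Y$ be a common resolution. Put $M_V=p^*M$ and $M_Y=q_*M_V$. Then $M_Y$ is nef, and $q^*M_Y\ge M_V$ by the negativity lemma. For $G\ge0$ on $Y$ write
$$q^*(K_Y+G+M_Y)=K_V+G'+M_V.$$
As in \cite{bz}, we call $(Y,G+M)$ lc (resp.\ klt) if the coefficients of $G'$ are $\le1$ (resp.\ $<1$) when $V$ is a log resolution. Then $(Y,G)$ has the same property.

As $M_Y$ is nef, a $(K_Y+B_Y+M_Y)$-negative extremal ray is $(K_Y+B_Y)$-negative. So if $K_W+B+M$ is not pseudo-effective, the usual minimal model program gives one of two outcomes:
\begin{itemize}
\item[(i)] a ruling of $W$ with $(K_W+B+M)\cdot F<0$;
\item[(ii)] a birational morphism $\pi:W\to S$ such that $\rho(S)=1$, $(S,B_S+M)$ is klt, $-(K_S+B_S+M_S)$ is ample, and $K_W+B+M\ge\pi^*(K_S+B_S+M_S)$.
\end{itemize}

\medskip\noindent{\it Negative curves.}
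Let $T$ be a smooth surface, $\Gamma\ge0$, and $M$ nef. If a curve $E$ has $E^2=-w<0$ and coefficient $c<1$ in $\Gamma$, the genus formula gives
\begin{equation}\label{neg}\tag{N}
(K_T+\Gamma+M)\cdot E\ \ge\ 2p_a(E)-2+(1-c)w.
\end{equation}
When the left side is zero, $E$ is therefore smooth and rational, and $w\le2/(1-c)$.

\section{Reduction to $\epsilon$-log canonical pairs}

In this section we fix $\A$ and $a$, and put
$$\Sigma=\Sigma(\A,a),\qquad\Sigma'=\Sigma(\DD(\A,a),1)\supset\Sigma,\qquad\gamma=\gap(\Sigma',2).$$
As $\frac12\in\Sigma'$, we have $\gamma\le\frac12$. Hence $(1-\gamma/3)(j+\gamma)>j$ for $j=1,2$, and for these $j$
\begin{equation}\label{gap}\tag{G}
x\in\Sigma'\ \text{ and }\ (1-\gamma/3)x\le j\quad\Longrightarrow\quad x\le j.
\end{equation}

\begin{thm}\label{epsilon}
Let $(W,B,M)$ be a triple of type $(\A,a)$, and let $0<\epsilon\le\gamma^2/200$ be rational. Let $B^\epsilon$ be obtained from $B$ by lowering every coefficient above $1-\epsilon$ to $1-\epsilon$. If $K_W+B+M$ is pseudo-effective (resp.\ big), then so is $K_W+B^\epsilon+M$.
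\end{thm}

\begin{proof}
Put $t=1-\gamma^2/100$. Let $D$ be the reduced sum of the components of $B$ with coefficient above $t$, and let $G$ be the part of $B$ on the other components. Since $B^\epsilon\ge\frac12B+\frac12(tD+G)$, it is enough to show that $K_W+tD+G+M$ is pseudo-effective. If it is not, run its minimal model program. In outcome (i),
$$(tD+G+M)\cdot F<2\le(B+M)\cdot F.$$
Then $D\cdot F>0$, and $x=(D+G+M)\cdot F\in\Sigma$ satisfies $tx<2<x$, against (\ref{gap}). Outcome (ii) is excluded in (\ref{rankone}).
\end{proof}

We need three tools. The first is adjunction.

\begin{lemma}\label{adj}
Let $Y$ be a normal $\Q$-factorial surface birational to $W$, let $C\subset Y$ be a curve, and let $H$ be a divisor with coefficients in $\Sigma$ that does not contain $C$. Assume that $(Y,C+(1-\gamma/3)H+M)$ is lc. Then $(K_Y+C)\cdot C\ge-2$, and if $(K_Y+C+H+M_Y)\cdot C$ is positive, it is at least $\gamma$.
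\end{lemma}

\begin{proof}
Take a log resolution $q:V\to Y$ dominating $W$, and let $C'$ be the strict transform of $C$. Write $q^*(K_Y+C)=K_V+C'+\Gamma$. The different is $\Gamma|_{C'}=\sum d_xx$. Since $(Y,C)$ is lc, either $d_x=1$, or $d_x=1-1/u$ for a positive integer $u$ such that $u$ times any integral Weil divisor is Cartier at $q(x)$ \cite[16.6]{fa}. In particular $d_x\ge0$, which gives the first claim.

The effective divisor $q^*H+q^*M_Y-M_V$ restricts to a divisor $\sum j_xx$ on $C'$, and the lc assumption gives $d_x+(1-\gamma/3)j_x\le1$. If $d_x=1$, then $j_x=0$. Otherwise $j_x=\sigma/u$ with $\sigma\in\Sigma$, and $\sigma\le1$ by (\ref{gap}). In both cases $d_x+j_x\in\DD(\A,a)$. So
$$2+(K_Y+C+H+M_Y)\cdot C=2g(C')+M_V\cdot C'+\sum(d_x+j_x)$$
lies in $\Sigma'$.
\end{proof}

\begin{lemma}\label{hodge}
Let $P$ and $H$ be nef divisors on a smooth surface. If a curve $E$ has $E^2=-w<0$, $P\cdot E=0$ and $H\cdot E\ge1$, then $P^2\le w\,(P\cdot H)^2$.
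\end{lemma}

\begin{proof}
We have $(H+E/w)^2\ge1/w$. Apply the Hodge index theorem to $P$ and $H+E/w$.
\end{proof}

\begin{lemma}\label{dp}
Let $S\neq\P^2$ be a klt surface with $\rho(S)=1$ and $-K_S$ ample. Let $\nu:T\to S$ be the minimal resolution, and write $\nu^*K_S=K_T+\Gamma$, so that $\Gamma\ge0$. Then $T$ has a ruling. Some $\nu$-exceptional curve is horizontal, and every such curve has coefficient at least $1-8/K_S^2$ in $\Gamma$.
\end{lemma}

\begin{proof}
A ruling exists because $-K_T$ is big and $T\ne\P^2$. If all exceptional curves were vertical, $\nu(F)$ would have square zero, which is impossible when $\rho(S)=1$. Let $E$ be horizontal and exceptional, with $E^2=-w$ and coefficient $c$. The nef divisor $P=-\nu^*K_S$ has $P\cdot F\le2$. So $K_S^2\le4w\le8/(1-c)$ by (\ref{hodge}) and (\ref{neg}).
\end{proof}

\begin{lemma}\label{rankone}
Outcome {\rm(ii)} does not occur in the proof of {\rm(\ref{epsilon})}.
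\end{lemma}

\begin{proof}
Suppose it does. Then $-(K_S+tD_S+G_S+M_S)$ is ample, while $K_S+B_S+M_S$ is nef. So $D_S\ne0$ and $K_S+D_S+G_S+M_S$ is ample. On any surface over $S$, we write $D'$ and $G'$ for the strict transforms of $D_S$ and $G_S$.

{\it Step 1: $(S,D_S+G_S+M)$ is lc.} Otherwise let $s\in(t,1)$ be the largest number for which $(S,sD_S+G_S+M)$ is lc. On a log resolution, some exceptional curve $E$ in the pull-back of $D_S$ then has coefficient $1$. As $S$ has rational singularities, the other exceptional curves can be contracted, and the resulting surface $Y$ is projective and $\Q$-factorial \cite{art,lip}. Now $(Y,E+sD'+G'+M)$ is lc, $D'\cdot E>0$, and
$$(K_Y+E+sD'+G'+M_Y)\cdot E=0.$$
The two claims of (\ref{adj}), with $H=D'+G'$, give $sD'\cdot E\le2$ and $(1-s)D'\cdot E\ge\gamma$. So $1-s\ge s\gamma/2>1-t$, a contradiction.

{\it Step 2: $K_S^2>25/\gamma$.} Let $C$ be a component of $D_S$. We use (\ref{adj}), the equality $\rho(S)=1$ and the ampleness of $-K_S-tD_S$:
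$$\gamma\le(K_S+D_S+G_S+M_S)\cdot C<(1-t)D_S\cdot C\le(1-t)D_S^2\le4(1-t)K_S^2.$$

{\it Step 3.} By Step 2, $S\ne\P^2$. Take $\nu:T\to S$ and a ruling as in (\ref{dp}), and note that $W\to S$ factors through $T$. Let $E$ be the reduced exceptional divisor of $\nu$, and put $x=(D'+G'+E+M_T)\cdot F\in\Sigma$. The horizontal components of $E$ have coefficient above $1-\gamma/3$ in $\Gamma$, so
$$0>\nu^*(K_S+tD_S+G_S+M_S)\cdot F\ge-2+(1-\gamma/3)x.$$
Thus $x\le2$ by (\ref{gap}). But $E\cdot F>0$, the coefficients of $B_T$ are less than $1$, and $K_T+B_T+M_T$ is pseudo-effective. Hence $x>(B_T+M_T)\cdot F\ge2$.
\end{proof}

\section{Bounding the denominators and the index}

Besides (\ref{round}), this section proves the following statement about the fibers.

\begin{thm}\label{uniform}
There is a computable $b=b(\A)$ with this property. Let $(W,B,0)$ be a triple of type $(\A,1)$ with $\kappa(K_W+B)=0$. Then there are a birational morphism $g:W\to T$ to a smooth surface and a klt pair $(T,\Gamma)$ such that $b\Gamma$ is integral,
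$$b(K_T+\Gamma)\sim0\qquad\text{and}\qquad g^*(K_T+\Gamma)\le K_W+B.$$
Moreover $\Gamma=0$, or $T=\P^2$, or $T$ is a $\P^1$-bundle over a curve.
\end{thm}

For a positive integer $n$ put
$$r(n)=600n^5,\qquad I(n)=\big((2n)^{r(n)}\big)!,\qquad k(n)=9nI(n).$$

\begin{lemma}\label{picard}
Let $T$ be a smooth surface with a ruling, $\Gamma$ a divisor with coefficients in $[0,1-1/n]$, and $M$ a nef divisor. If $K_T+\Gamma+M\equiv\lambda F$ with $0\le\lambda\le1$, then $\rho(T)\le r(n)$.
\end{lemma}

\begin{proof}
Write $T=T_l\to\dots\to T_0$ as a sequence of blow-ups of a $\P^1$-bundle, with exceptional curves $E_j\subset T_j$. Let $G$ be the sum of $M$ and the horizontal part $\sum c_iC_i$ of $\Gamma$. Let $G_j$ be its push-forward to $T_j$, and put $\mu_j=G_j\cdot E_j$. By (\ref{neg}), $-C_i^2\le n(2+C_i\cdot F)\le3n\,C_i\cdot F$. Since $\sum c_iC_i\cdot F\le2$, we get $G^2\ge\sum c_i^2C_i^2\ge-6n$. Also $G_0\equiv-K_{T_0}+\lambda'F$ with $\lambda'\le1$, so $G_0^2=K_{T_0}^2+4\lambda'\le12$. Therefore
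$$\sum\mu_j^2=G_0^2-G^2\le18n.$$
Call the $j$-th blow-up \emph{large} if $\mu_j\ge\frac1{2n}$, and \emph{small} otherwise. At most $72n^3$ are large.

Give a vertical curve with coefficient $c$ in $\Gamma$ the weight $u=1-c-\frac1{2n}\in[\frac1{2n},1)$. The reduced fibers of $T_j$ have simple normal crossings. Put
$$\Phi_j=\sum\Big(\frac1{u'u''}-1\Big)\ge0,$$
where the sum runs over their nodes and $u',u''$ are the weights of the two branches. Then $\Phi_0=0$, and a large blow-up raises $\Phi$ by at most $8n^2-2$.

Let $c$ be the coefficient of $E_j$, and $c',c''$ those of the fiber components through the center of the blow-up, with $c''=0$ if there is only one. Intersecting the given relation with $E_j$ yields $\mu_j=1+c-c'-c''$. If $c''=0$, then $\mu_j\ge1/n$. So a small blow-up is centered at a node, and the new weight satisfies $u\ge u'+u''$. Then $\frac1{uu'}+\frac1{uu''}\le\frac1{u'u''}$, and $\Phi$ drops by at least $1$. It follows that $\rho(T)-2=l\le72n^3\cdot8n^2$.
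\end{proof}

\begin{lemma}\label{cramer}
Let $T$ be a smooth surface with $\rho(T)\le r(n)$, and $N$ a divisor with negative definite support. If $E^2\ge-2n$ and $N\cdot E\in\Z$ for every component $E$ of $N$, then $I(n)N$ is integral.
\end{lemma}

\begin{proof}
By Hadamard's inequality, the determinant of the intersection matrix has absolute value at most $(2n)^{r(n)}$. Apply Cramer's rule.
\end{proof}

It follows that pseudo-effectivity can be tested on classes of bounded degree.

\begin{prop}\label{test}
Let $(W,B,M)$ be a triple such that the coefficients of $B$ are at most $1-1/n$ and $K_W+B+M$ is not pseudo-effective. Then there is a nef integral divisor $H$, which is big or is the fiber of a ruling, with
$$(K_W+B+M)\cdot H<0\qquad\text{and}\qquad-K_W\cdot H\le k(n).$$
\end{prop}

\begin{proof}
In outcome (i) take $H=F$. In outcome (ii) take $H=-I(n)\pi^*K_S$. We must show that $H$ is integral and $K_S^2\le9n$. This is clear for $\P^2$, so let $T$ and $\Gamma$ be as in (\ref{dp}). Pushing $K_W+B+M\ge\pi^*K_S+M$ forward to $T$ gives $\Gamma\le B_T$. So $K_S^2\le8n$ by (\ref{dp}). Next, $\rho(T)\le r(n)$ by (\ref{picard}), applied with the nef divisor $-\nu^*K_S$ and $\lambda=0$. Finally $I(n)\Gamma$ is integral by (\ref{neg}) and (\ref{cramer}).
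\end{proof}

\begin{proof}[Proof of {\rm(\ref{round})}]
Put $e=\up{200/\gamma^2}$, with $\gamma$ as in Section 2. By (\ref{epsilon}) we may replace $B$ by $B^{1/e}$, whose coefficients lie in $\Sigma=\Sigma(\A,ae)$. Put
$$k=k(e),\qquad\delta=\gap(\Sigma,k),\qquad\theta=\frac k{k+\delta},\qquad n=a\,\den(\Sigma,k)\Big\lceil\frac1{(1-\theta)\delta}\Big\rceil,$$
and $B'=\frac1n\round{nB}$. A nonzero $\sigma\in\Sigma$ is at least $\delta$, so $\frac1n\round{n\sigma}>\theta\sigma$. Hence $B'\ge\theta'B$ for some rational $\theta'\in(\theta,1)$.

Let $H\not\equiv0$ be nef and integral, with $j=-K_W\cdot H\le k$. The number $x=(B+M)\cdot H$ lies in $\Sigma$, and $x\ge j$. If $x>j$, then $\theta x\ge j$: this is trivial for $j\le0$, and otherwise $x\ge j+\delta$. If $x=j$, then the coefficient $\sigma$ of any component of $B$ with positive degree on $H$ satisfies $k-\sigma\in\Sigma$. Rounding does not change such a coefficient, so $B'\cdot H=B\cdot H$. In both cases $(K_W+B'+M)\cdot H\ge0$. By (\ref{test}), $K_W+B'+M$ is pseudo-effective.

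If $K_W+B+M$ is big, only the case $x>j$ occurs. Then $K_W+\theta(B+M)$ is pseudo-effective by (\ref{test}). So $K_W+\theta'(B+M)$ is big, and hence so is $K_W+B'+M$.
\end{proof}

Next we bound the denominators of a Zariski decomposition.

\begin{prop}\label{model}
Let $(W,B,M)$ be a triple such that $K_W+B+M$ is pseudo-effective, with Zariski decomposition $P+N$. There is a birational morphism $g:W\to T$ to a smooth surface with the following properties.
\begin{enumerate}
\item $P=g^*P_T$, the support of $N_T$ is negative definite and orthogonal to $P_T$, and $P_T=K_T+\Gamma+M_T$ with $0\le\Gamma\le B_T$.
\item Suppose the triple has level $n$, and either $P\equiv0$, or $P\equiv\lambda F$ for a ruling of $W$ with $0<\lambda\le1$. Put $q=nI(n)$. Then $\rho(T)\le r(n)$, the divisors $qP$ and $qN$ are integral, and $K_W-g^*K_T\le qN$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $N-B=N^+-N^-$, where $N^\pm\ge0$ have no common component. Then $K_W+N^-+M=P+N^+$ and $N^+\le N$. If $N^+\ne0$, some component $E$ of $N^+$ has $N^+\cdot E<0$. As $P\cdot E=0$, we get $K_W\cdot E<0$, so $E$ is a $(-1)$-curve. Contract it. The divisor $P$ descends, and the Zariski decomposition pushes forward to a Zariski decomposition. Repeat until $N^+$ has been contracted; normal crossings play no role here. This proves (1), with $\Gamma=N^-_T$.

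In (2), if $P\equiv\lambda F$ with $\lambda>0$, then $g$ contracts only vertical curves, and (\ref{picard}) applies to $T$. If $P\equiv0$, then $-K_T$ is pseudo-effective. So either $T$ has a ruling and (\ref{picard}) applies, or $T=\P^2$, or $K_T\equiv0$ and $\rho(T)\le20$. A component $E$ of $N_T$ has $E^2\ge-2n$ by (\ref{neg}), and $N_T\cdot E=(K_T+B_T+M_T)\cdot E\in\frac1n\Z$. By (\ref{cramer}), $qN_T$ is integral. Hence so are $qP_T$, $qP$, $qN$ and $qN^+$.

At each contraction above we therefore have $qN^+\cdot E\le-1$. This says that $qN^+$ is at least $E$ plus the pull-back of its push-forward. By induction, $qN^+\ge K_W-g^*K_T$.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{uniform})}]
Take $n$ from (\ref{round}) and replace $B$ by $\frac1n\round{nB}$. Then $K_W+B$ is pseudo-effective and $\kappa(K_W+B)\le0$. By abundance for klt surfaces \cite{fuj}, its positive part $P$ is semiample, so $P\equiv0$. Apply (\ref{model}), and go on contracting $(-1)$-curves until none is left. We get $g:W\to T$ with $P=g^*(K_T+\Gamma)$, where $\Gamma\ge0$ and $q\Gamma$ is integral for $q=nI(n)$. The pair $(T,\Gamma)$ is klt because $P\le K_W+B$.

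Put $b=12q\,(2q)!$. If $K_T$ is nef, then $\Gamma=0$ and $K_T\equiv0$, so $12K_T\sim0$. If $T$ is rational, then $q(K_T+\Gamma)\sim0$. The next lemma covers the remaining case.
\end{proof}

\begin{lemma}
Let $T$ be a $\P^1$-bundle over a curve $C$ of positive genus. Let $(T,\Gamma)$ be klt, with $K_T+\Gamma\equiv0$ and $q\Gamma$ integral. Then $q\,(2q)!\,(K_T+\Gamma)\sim0$.
\end{lemma}

\begin{proof}
The only rational curves on $T$ are the fibers, so by (\ref{neg}) there are no negative curves. Since $\Gamma^2=8(1-g(C))\le0$, the curve $C$ is elliptic, and $\Gamma_i\cdot\Gamma_j=K_T\cdot\Gamma_i=0$ for all components $\Gamma_i,\Gamma_j$ of $\Gamma$. So the $\Gamma_i$ are disjoint, horizontal and of arithmetic genus one, hence \'etale over $C$. Their total degree $d$ satisfies $3\le d\le2q$, because $\Gamma\cdot F=2$.

After an \'etale base change $C'\to C$ of degree dividing $d!$, they become $d$ disjoint sections. Three of these trivialize the bundle. The others are then maps $C'\to\P^1$ that omit a point, so they are constant. Thus $q(K_T+\Gamma)$ pulls back to a principal divisor, and we take the norm.
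\end{proof}

\begin{rmk}
The base change is needed, as $T$ itself need not be a product. An example is the quotient of $C'\times\P^1$ by $(x,z)\mapsto(x+\eta,-z)$, with $\eta$ of order two and $\Gamma$ induced by $\frac12\,C'\times\{\pm1,\pm2\}$.
\end{rmk}

\section{Effectiveness of the Iitaka fibration}

We add the numbers $1-1/j$, for $j\in\Z_{>0}$, to $\A$. If $\pi:X'\to X$ is a log resolution of a klt pair $(X,\Delta)$, let $\Delta'$ be the strict transform of $\Delta$ plus $1-1/j$ times the reduced exceptional divisor, with $j\gg0$. Then $K_{X'}+\Delta'-\pi^*(K_X+\Delta)$ is effective and exceptional, so the systems $|\round{m(K+\Delta)}|$ do not change. Higher models will always carry this boundary. In dimension two, (\ref{THM}) now follows from (\ref{uniform}), since $\round{m(K_W+B)}\ge m\,g^*(K_T+\Gamma)\sim0$ when $b$ divides $m$.

In higher dimension we may assume that $(X,\Delta)$ is log smooth and that its Iitaka fibration is a morphism $f:X\to Y$ of relative dimension two, with $Y$ smooth. On a very general fiber $X_y$ the divisor $K_X+\Delta$ has Iitaka dimension zero \cite[2.1.C]{laz}. By (\ref{uniform}) and base change, $\round{m(K_X+\Delta)}$ has a one-dimensional space of sections on the generic fiber whenever $b=b(\A)$ divides $m$. Choose a generator $\phi$ for $m=b$, and view it as a rational section of $\omega_{X/Y}^{\otimes b}$. Put
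$$\Delta_\phi=-\tfrac1b\dv\phi.$$
Then $b(K_X+\Delta_\phi)\sim bf^*K_Y$, and $\Delta_\phi\le\Delta$ along horizontal divisors. For a prime divisor $Z\subset Y$, let $t_Z$ be the largest number such that $(X,\Delta_\phi+t_Zf^*Z)$ is lc over the generic point of $Z$; negative coefficients are allowed here. The \emph{moduli part} is
$$M=\sum_Z(t_Z-1)Z.$$
The same $\phi$ and the same formula define it on every higher smooth model of $f$.

We use the following theorem of Kawamata and Ambro \cite[Theorem 0.2]{amb}. Suppose that $K_X+\Delta_\phi$ is $\Q$-linearly a pull-back from $Y$, that $(X,\Delta_\phi)$ is klt over the generic point of $Y$ (with $\Delta_\phi$ not necessarily effective), and that on a log resolution $\up{-\Delta_\phi}$ has $h^0=1$ on the generic fiber. Then the moduli part is nef on all sufficiently high models of $Y$. The last hypothesis holds for us, because on the generic fiber $\up{-\Delta_\phi}$ is effective and supported on $\Delta-\Delta_\phi$, which has Iitaka dimension zero.

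For (\ref{rel2}) we need a Betti number of the cover on which $\phi$ has a $b$-th root. The crepant boundary on this cover is usually not effective, so (\ref{picard}) does not apply. We count $2$-forms instead.

\begin{lemma}\label{betti}
Let $(T,\Gamma)$ be as in {\rm(\ref{uniform})}. Let $\vartheta$ be a rational $2$-form and $h$ a rational function with $\dv(h\vartheta^b)=-b\Gamma$. Let $V$ be a smooth minimal surface with function field $\C(T)(z)$, where $z^b=h$. Then $z\vartheta$ is holomorphic on $V$, and $b_2(V)\le154b^4$.
\end{lemma}

\begin{proof}
A rational $2$-form is holomorphic if and only if it is square integrable. This holds for $z\vartheta$ because $(T,\Gamma)$ is klt. So $K_V^2\ge0$, and Noether's formula gives $b_2(V)\le10+12p_g(V)$. It remains to show $p_g(V)\le12b^4$.

The Galois group splits $H^0(K_V)$ into at most $b$ eigenspaces. Each consists of forms $\psi z^i\vartheta$, with $i$ fixed and $\psi\in\C(T)$. The divisor $\dv\psi+\frac ib\dv h+\dv\vartheta\equiv K_T$ is integral away from $\Gamma$, and by integrability its coefficients exceed $-1$. So it becomes effective after adding $b\Gamma$. Thus each eigenspace embeds in $H^0(T,G)$ for an integral divisor $G\preceq K_T+b\Gamma\equiv(b-1)\Gamma$.

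We claim that $h^0(G)\le12b^3$. This is clear if $\Gamma=0$ or $T=\P^2$. On a $\P^1$-bundle, a negative curve is horizontal and has square at least $-2b$ by (\ref{neg}), so $A=\Gamma+2bF$ is nef. We have $A\cdot F=2$ and $A\cdot\Gamma=K_T^2+4b\le12b$. So $A\cdot(G-6b^2F)<0$, and restriction of sections of $G$ to $6b^2$ fibers is injective. Since $G\cdot F<2b$, the claim follows.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{rel2})}]
Let $\ell=\operatorname{lcm}\{j\mid\varphi(j)\le154b^5\}$, where $\varphi$ is Euler's function. We show that $2\ell\,t_Z\in\Z$ for every $Z$, and take $a=2b\ell$.

Blow up $X$ so that $\Delta_\phi$ and $f^*Z$ together have simple normal crossings. Then $t_Z$ is the minimum of $(1-\coeff_E\Delta_\phi)/\coeff_Ef^*Z$ over the prime divisors $E$ with $f(E)=Z$. By Bertini's theorem this number is unchanged if we restrict $f$ over a very general complete intersection curve. So we may assume that $Y$ is a curve and $Z$ is the center of a small disc with coordinate $y$. Put $J(y)=\int_{X_y}|\phi|^{2/b}$. The integral of $|y|^{-2c}J(y)$ over the disc is the integral of $|y|^{-2c}|\phi\otimes dy^b|^{2/b}$ over its preimage. Hence
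\begin{equation}\label{int}\tag{I}
\int_{\rm disc}|y|^{-2c}J(y)<\infty\quad\Longleftrightarrow\quad c<t_Z.
\end{equation}

Write $\phi=h\vartheta^b$, with $\vartheta$ a rational section of $\omega_{X/Y}$. Let $V\to X$ be a smooth model of $\C(X)(z)$, where $z^b=h$, and put $\omega=z\vartheta$. A very general fiber $V_y$ has at most $b$ components, each birational to a surface as in (\ref{betti}). So $\omega$ has no horizontal poles. Over the punctured disc we may assume that $V$ is a smooth family and $\omega$ is holomorphic.

Let $\Lambda$ be the group of periods of $\omega$ over flat families of integral $2$-cycles, viewed as holomorphic functions on the universal cover of the punctured disc. It is countable, so evaluation at a very general point is injective on $\Lambda$. The periods of a holomorphic $2$-form on a surface are birational invariants. So $\Lambda$ is a lattice of rank at most $154b^5$, by (\ref{betti}).

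In an algebraic family, the eigenvalues of the local monodromy on $H_2(V_y,\Z)$ are roots of unity, and the periods have moderate growth \cite[III.2 and II.7]{del}. As $\Lambda$ is a quotient of $H_2(V_y,\Z)$, the $\ell$-th power of the monodromy is unipotent on $\Lambda$. So each period is a polynomial in $\log y$ whose coefficients are meromorphic functions of $y^{1/\ell}$ at $0$.

Now $J(y)$ is a constant multiple of $\int_{V_y}\omega\wedge\bar\omega$, which is a Hermitian form in the periods with constant coefficients. Integrating term by term, the mean of $J$ on the circle $|y|=s$ is a nonzero polynomial in $\log s$ whose coefficients are meromorphic in $s^{1/\ell}$. As $s\to0$, it is asymptotic to $Cs^{j/\ell}|\log s|^i$ for some $C>0$ and integers $i,j$. By (\ref{int}), $t_Z=1+j/(2\ell)$.
\end{proof}

The last ingredient concerns the base.

\begin{thm}\label{base}
For a DCC set $\mathcal B\subset[0,1]\cap\Q$ and a positive integer $a$, there is a computable $m_0$ with this property. If $(W,B,M)$ is a triple of type $(\mathcal B,a)$ and $K_W+B+M$ is big, then $|\round{m(K_W+B+M)}|$ is birational for every positive multiple $m$ of $m_0$.
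\end{thm}

\begin{proof}[Proof of {\rm(\ref{THM})} in dimensions three and four]
Rename the fibration above $(X_1,\Delta_1)\to Y_1$. Choose a smooth model $Y\to Y_1$ high enough for the theorem of Kawamata and Ambro, and such that the main component $X_2$ of $X_1\times_{Y_1}Y$ is flat over $Y$. Let $U\subset Y$ be a dense open set, isomorphic to its image in $Y_1$, over which $(X_1,\Delta_1)$ is a log smooth family and $\dv\phi$ has no vertical component. After blowing up outside $U$, the set $Y\setminus U$ is a simple normal crossing divisor. Let $(X,\Delta)$ be a log resolution of $(X_1,\Delta_1)$ that dominates $X_2$ and changes nothing over $U$. Let $f:X\to Y$ be the induced map. Its moduli part $M$ is nef, and $aM$ is integral. By flatness, a prime divisor of $X$ whose image has codimension two in $Y$ is exceptional over $X_1$.

For a prime divisor $Z\subset Y$ put
$$d_Z=\min_{f(E)=Z}\frac{\coeff_E(\Delta-\Delta_\phi)}{\coeff_Ef^*Z},\qquad B=\sum_Zd_ZZ-M.$$
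Let $b$ divide $m$. Every section of $\round{m(K_X+\Delta)}$ has the form $\phi^{m/b}\otimes f^*\eta$, with $\eta$ a rational $m$-canonical form on $Y$. Such a product is a section exactly when $f^*\dv\eta+m(\Delta-\Delta_\phi)\ge0$. This holds along horizontal divisors, and it need not be checked along divisors exceptional over $X_1$. Along the divisors that map onto $Z$, it says that $\coeff_Z\dv\eta+md_Z\ge0$. Hence
$$H^0(X,\round{m(K_X+\Delta)})=\phi^{m/b}\otimes f^*H^0(Y,\round{m(K_Y+B+M)}),$$
and in particular $K_Y+B+M$ is big.

The coefficient of $Z$ in $B$ is $1-(t_Z-d_Z)$. If $Z$ meets $U$, then $t_Z=1$ and $d_Z=0$, so $B$ has simple normal crossing support. In general let $E$ attain the minimum $d_Z$, and put $u=\coeff_Ef^*Z$ and $\delta=\coeff_E\Delta$. Over the generic point of $Z$ we have $\Delta_\phi+d_Zf^*Z\le\Delta$, with equality along $E$. Therefore $0<t_Z-d_Z\le(1-\delta)/u$, that is,
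$$\sigma:=1-u(t_Z-d_Z)\in[\delta,1).$$
Since $ud_Z-\delta\in\frac1b\Z$ and $t_Z\in\frac1a\Z$, we have $\sigma-\delta\in\frac1a\Z$. So $\sigma\in\Sigma(\A,a)$, and $\coeff_ZB=(u-1+\sigma)/u$ lies in $\DD(\A,a)\cap[0,1)$.

If $Y$ is a surface, apply (\ref{base}) with $\mathcal B=\DD(\A,a)$, and take $m(\A)=bm_0$. If $Y$ is a curve, apply (\ref{base}) to the product of $Y$ with a curve of genus two, with $B$ and $M$ pulled back. By the K\"unneth formula, the system on $Y$ is birational too.
\end{proof}

It remains to prove (\ref{base}). By (\ref{round}) we may assume that the triple has a computable level $n$. Put $\Theta=B+M$ and $L=K_W+\Theta$, and let $L=P+N$ be the Zariski decomposition. We bound $P$ from below, first on curves and then in volume.

\begin{lemma}\label{degree}
If $H\not\equiv0$ is nef and integral, then $P\cdot H\ge\min\{1/n,\sqrt{P^2/(2n)}\}$.
\end{lemma}

\begin{proof}
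Take $T$ as in (\ref{model})(1). Then $H_T$ is nef and integral, and $P_T\cdot H_T=P\cdot H>0$. If $N_T\cdot H_T=0$, this number equals $L_T\cdot H_T\in\frac1n\Z$. Otherwise some component $E$ of $N_T$ has $H_T\cdot E\ge1$. It has $E^2\ge-2n$ by (\ref{neg}), and we apply (\ref{hodge}).
\end{proof}

\begin{prop}\label{volume}
There is an explicit $v=v(n)>0$ with $\vol(L)=P^2\ge v$.
\end{prop}

\begin{proof}
Let $\tau\in[0,1)$ be the least nonnegative number such that $K_W+\tau\Theta$ is pseudo-effective.

\smallskip\noindent{\it Case (1): $\tau\le1/6$.} For $s=4,5$ the divisor $L_s=sK_W+\Theta$ is big, and $L_s\pm K_W$ are pseudo-effective. Let $L_s=P_s+N_s$ be the Zariski decomposition. Since $L_s\preceq sL$,
$$25\vol(L)\ge P_s^2=P_s\cdot L_s\ge|P_s\cdot K_W|.$$
Apply (\ref{model})(1) to $(W,B/s,M/s)$, and go on contracting $P_s$-trivial $(-1)$-curves while there are any. On the resulting surface $T=T_s$, the coefficients of $\Gamma$ are less than $1/4$. By the Hodge index theorem and (\ref{neg}), every $P_s$-trivial curve on $T$ is a $(-2)$-curve, so it is $K_T$-trivial. Hence $P_s\cdot K_W=(L_s)_T\cdot K_T\in\frac1n\Z$. If this is nonzero for $s=4$ or $s=5$, then $\vol(L)\ge1/(25n)$.

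Otherwise $P_4^2=P_4\cdot L_5\ge P_4\cdot P_5$ and $P_5^2=P_5\cdot L_4\ge P_4\cdot P_5$. The Hodge index theorem forces $P_4\equiv P_5$. So $K_W\equiv N_5-N_4$ is a combination of $P_4$-trivial curves. On $T=T_4$ we get $K_T^2=0=K_T\cdot(P_4)_T$, so $K_T\equiv0$ and $\rho(T)\le20$. By (\ref{cramer}) applied to $n(N_4)_T$, the divisor $nI(1)P_4$ is integral. Thus $\vol(L)\ge(5nI(1))^{-2}$.

\smallskip
Now let $\tau>1/6$. For rational $t\in(1/6,\tau)$, applying (\ref{test}) to $(W,tB,tM)$ gives a nef integral $H$ with
$$t\,\Theta\cdot H<-K_W\cdot H\le\tau\,\Theta\cdot H,\qquad-K_W\cdot H\le k(n).$$
So $-K_W\cdot H/\Theta\cdot H$ lies in $(t,\tau]$ and has denominator less than $6nk(n)$. For $t$ close to $\tau$ it must equal $\tau$; fix $H$ for such a $t$. Then $(K_W+\tau\Theta)\cdot H=0$, and $(W,\tau B,\tau M)$ has level $n'=n\,(6nk(n))!$. Put $r=r(n')$ and $q=n'I(n')$, and let $K_W+\tau\Theta=P_0+N_0$ be the Zariski decomposition.

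\smallskip\noindent{\it Case (2): $\tau>1/6$ and $P_0\not\equiv0$.} Since $P_0\cdot H=0$, the Hodge index theorem shows that $H$ is not big and is proportional to $P_0$. So $H$ is the fiber $F$ of a ruling, and $P_0\equiv\lambda F$ with $\lambda>0$. If $\lambda\le1$, then $qP_0$ is integral by (\ref{model})(2), and intersecting with a section of the ruling gives $\lambda\ge1/q$. In any case $F\preceq qL$, so $qP^2\ge P\cdot F$. By (\ref{degree}), $P^2\ge1/(2nq^2)$.

\smallskip\noindent{\it Case (3): $\tau>1/6$ and $P_0\equiv0$.} Let $g:W\to T$ be given by (\ref{model}) for $(W,\tau B,\tau M)$, and put $R=K_W-g^*K_T$. Then $\rho(T)\le r$ and $R\le qN_0\preceq qL$. By (\ref{neg}), every negative curve on $T$ is smooth and has square at least $-2n$. So by (\ref{cramer}), $q$ clears the denominators in the Zariski decomposition of the big divisor $L_T$. Hence $\vol(L_T)\ge q^{-2}$.

The pull-back of a smooth curve on $T$ is at most its strict transform plus $R$. The divisor $(N_0)_T\le\tau B_T$ has at most $r$ components, all smooth, so $g^*(N_0)_T\le N_0+rR$. Now $\tau L\equiv N_0-(1-\tau)K_W$, and the same relation holds on $T$. Subtracting,
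$$\tau(g^*L_T-L)\equiv g^*(N_0)_T-N_0+(1-\tau)R\le(r+1)R\preceq(r+1)qL.$$
So $g^*L_T\preceq(1+6(r+1)q)L$, and $\vol(L)\ge q^{-2}(1+6(r+1)q)^{-2}$.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{base})}]
Put $c=\min\{1/n,\sqrt{v/(2n)}\}$. By Ein and Lazarsfeld \cite{el}, a curve $C$ of multiplicity $\mu\ge1$ at a very general point of $W$ has $C^2\ge\mu(\mu-1)$. Then $P\cdot C\ge c\mu$, by (\ref{degree}) if $\mu=1$ and by the Hodge index theorem if $\mu\ge2$. Let $\pi:W'\to W$ be the blow-up of two distinct very general points, with exceptional curves $E_1,E_2$. We have shown that both divisors $\pi^*P-cE_i$ are nef.

Let $m_0$ be the least multiple of $n$ above $1+4/c$. For a positive multiple $m$ of $m_0$, put $A=(m-1)P+M$. Then $A'=\pi^*A-2E_1-2E_2$ is nef and big. On a surface, Kawamata--Viehweg vanishing needs no normal crossing hypothesis \cite[Theorem 5.1]{sak}, so $H^1(K_{W'}+\up{A'})=0$. Since
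$$K_{W'}+\up{A'}=\pi^*(K_W+\up A)-E_1-E_2,$$
the system $|K_W+\up A|$ separates the two points, and so it is birational. Finally $mL-K_W=A+(m-1)N+B$ is integral, so $K_W+\up A\le mL$.
\end{proof}

\end{document}
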